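\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inter}{\mathbin{|\!|\!|}}
\newcommand{\extc}{\mathbin{\Box}}
\newcommand{\id}[1]{\mathit{#1}}
\newcommand{\traces}{\id{traces}}
\newcommand{\Pref}{\id{Pref}}
\newcommand{\pay}{\id{pay}}
\newcommand{\STOP}{\id{STOP}}
\newcommand{\RUN}{\id{RUN}}
\newcommand{\inc}{\mathsf{inc}\,}
\newcommand{\dec}{\mathsf{dec}\,}
\newcommand{\reset}{\mathsf{reset}\,}
\newcommand{\move}{\rightsquigarrow}
\newcommand{\refT}{\sqsubseteq_{\mathrm T}}

\begin{document}

\title[Undecidability of cutoffs and exact abstractions]{Undecidability of
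cutoffs and exact abstractions for systems with independent replicated
components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many methods for verifying a system with an arbitrary number of identical
components replace it by something finite: a small instance with the same
behaviour (a cutoff), or a finite-state abstraction. We show that the existence
of a cutoff, and the existence of an exact abstraction, are undecidable for the
simplest replicated systems. These consist of $n$ interleaved copies of one
deterministic finite-state node, which has two events and never communicates.
It is also undecidable whether one such system refines another for all
sufficiently large~$n$. If each system may contain one further finite-state
process, still with no communication, then refinement for all~$n$ is
undecidable too. We work in the traces model of CSP, and extend the results,
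using nondeterministic nodes, to the stable failures and failures/divergences
models.

In terms of formal languages, we prove that it is undecidable whether the
shuffle closure of a regular language is regular, and whether it equals a
finite shuffle power. Both problems are $\Sigma^0_1$-complete, already for
prefix-closed languages over two letters.
\end{abstract}

\maketitle

\section{Introduction}

A model checker examines one finite system at a time. Concurrent designs, on
the other hand, are usually meant to work for any number of participants. A
central problem of automatic verification is therefore to reduce an infinite
family of systems to finitely many finite checks.

In the process algebra CSP~\cite{Ros97}, the problem takes the following form.
A specification $\id{Spec}(t)$ and an implementation $\id{Impl}(t)$ depend on
a type~$t$ of node identities, and we want to establish
\begin{equation}\label{eq:goal}
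\id{Spec}(T) \sqsubseteq \id{Impl}(T)
\end{equation}
for all finite instantiations~$T$, or for all sufficiently large ones. Mazur
and Lowe~\cite{ML12} split this task in two. Their type reduction theorems
replace the specification by a fixed instance of it. The price is that the
implementation is renamed by a function~$\phi$ that merges all but $B$ of the
identities, where the threshold~$B$ is computed from the specification. A
separate abstraction method must then supply a finite-state process
$\id{Abstr}$ with
\begin{equation}\label{eq:abstr}
\id{Abstr} \sqsubseteq \phi(\id{Impl}(T))
\qquad\text{for all sufficiently large $T$.}
\end{equation}

Each step has a limitation. The specification must be sequential, so it cannot
itself be a replicated system. The abstraction may introduce behaviours that no
instance has, and so produce spurious counterexamples. This raises three
questions.
\begin{enumerate}
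\item Can we decide whether some fixed instance of a replicated system has the
same behaviour as all larger ones?
\item Can we decide whether there is a finite-state process that satisfies
\eqref{eq:abstr} and has no spurious behaviours?
\item Can we decide \eqref{eq:goal} when both sides are replicated systems?
\end{enumerate}

Such questions are undecidable when the nodes can cooperate to simulate a
Turing machine~\cite{AK86,Suz88}. The usual response has been to restrict the
way in which nodes communicate, and this has produced many decidability results
and cutoff theorems~\cite{GS92,EN95,EK00}.

The aim of this paper is to show that no restriction on communication can give
a positive answer to any of the three questions. All three are undecidable for
systems of the form
\[
N^n \;=\; \underbrace{N \inter \cdots \inter N}_{n},
\]
where $N$ is finite-state and $\inter$ is interleaving. The copies of~$N$ share
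no data and never synchronise. They can influence one another in just one way:
an observer of a trace cannot tell which copy performed which event. This is
the information that $\phi$ discards.

The traces of all the systems $N^n$ together form the \emph{shuffle closure} of
the traces of~$N$. Question~(2) is thus the problem of deciding whether the
shuffle closure of a regular language is regular. That problem has been studied
since the work of Imreh, Ito and Katsura on the commutative case~\cite{IIK96},
and to our knowledge it has remained open. Question~(1) is the finite power
problem for shuffle. For concatenation, the finite power problem is decidable,
by theorems of Simon~\cite{Sim78} and Hashiguchi~\cite{Has79}.

The paper is organised as follows. Section~\ref{sec:csp} recalls the CSP that
we need and gives a small example. Section~\ref{sec:conditions} defines cutoffs
and exact abstractions. In Section~\ref{sec:encoding} we build a node from a
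counter machine, and in Section~\ref{sec:decomp} we determine how traces can be
divided among its copies. The main theorems are in Section~\ref{sec:main}.
Section~\ref{sec:conc} concludes and discusses related work. The proofs of the
results of Sections~\ref{sec:encoding} and~\ref{sec:decomp} are in the
appendices.

\section{Interleaving in CSP}\label{sec:csp}

\subsection{Syntax}

The process $\STOP$ does nothing, and $a \to P$ performs the event~$a$ and then
behaves like~$P$. External and internal choice are written $P \extc Q$ and
$P \sqcap Q$. The process $\RUN$ always offers every event. In $P \inter Q$ the
two processes run independently, and each event is performed by exactly one of
them. We do not use successful termination.

A process is \emph{finite-state} if it is given by a finite labelled transition
system. A \emph{node} is a finite-state process that is to be replicated.

\subsection{Denotational models and refinement}

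We write traces as words, with $\varepsilon$ for the empty word. For a
language~$X$, the set $\Pref(X)$ consists of $\varepsilon$ and all prefixes of
words of~$X$. The trace sets of finite-state processes are the non-empty
prefix-closed regular languages. From any such language we can compute a
deterministic process with that set of traces.

Traces refinement $P \refT Q$ means $\traces(Q) \subseteq \traces(P)$. The
stable failures model also records the sets of events that can be refused in a
stable state after each trace. The failures/divergences model records, in
addition, the possibility of unending internal activity. In each of the three
models, refinement is reverse inclusion of behaviours and is decidable for
finite-state processes; interleaving is associative, commutative and
monotonic~\cite{Ros97}. We write $\equiv$ for refinement in both directions.
Unless we say otherwise, we use the traces model.

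For languages $X$ and~$Y$, the \emph{shuffle} $X \inter Y$ is the set of all
interleavings of a word of~$X$ with a word of~$Y$. Regular languages are
effectively closed under shuffle, and
$\traces(P \inter Q) = \traces(P) \inter \traces(Q)$. We define
\[
L^{(0)} = \{\varepsilon\}, \qquad
L^{(n+1)} = L^{(n)} \inter (L \cup \{\varepsilon\}), \qquad
L^{\otimes} = \bigcup_{n \ge 0} L^{(n)} .
\]
The language $L^\otimes$ is the \emph{shuffle closure} of~$L$. If
$L = \traces(N)$, then $L^{(n)} = \traces(N^n)$.

\subsection{Example}\label{sec:example}

The following node shows the mechanism that we shall exploit.
\begin{align*}
\id{Toy}   &= b \to \id{Start}, &
\id{Start} &= p \to \id{Mid} \;\extc\; e \to \RUN \;\extc\; b \to \RUN,\\
\id{Help}  &= p \to \id{Help}, &
\id{Mid}   &= e \to \id{Help} \;\extc\; b \to \RUN .
\end{align*}
The obvious way to perform the trace $(bpe)^k$ uses $k$ nodes, one for each
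block $bpe$. However, two nodes are enough. The first performs $bpe$ and
becomes a helper. The second performs~$b$, leaves the following~$p$ to the
helper, and performs~$e$. It has now reached $\RUN$, and can perform the rest
of the trace alone.

In fact $\id{Toy}^2 \equiv \id{Toy}^n$ for all $n \ge 2$. Only one node is
active before the second~$b$ of a trace. Unless it is then in state
$\id{Help}$, it can take that~$b$ and continue as $\RUN$. Otherwise a second
node takes the~$b$, the helper takes any following~$p$'s, and the next event
sends the second node to $\RUN$. One node is not enough, since $bpeb$ is not a
trace of $\id{Toy}$.

Here one helper is needed before any node can reach $\RUN$ on a well-formed
trace. We shall build nodes for which the number of helpers needed is the
running time of a counter machine, up to an additive constant.

\section{Conditions on nodes}\label{sec:conditions}

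\subsection{Cutoffs}

\begin{defi}
A number $n \ge 1$ is a \emph{cutoff} for $N$ if $N^m \equiv N^n$ for all
$m \ge n$.
\end{defi}

So a cutoff is a size at which the system already meets exactly the same
specifications as at all larger sizes. The next lemma shows that two of our
questions have finite witnesses.

\begin{lem}\label{lem:witness}
The following hold in each of the three models.
\begin{enumerate}
\item[(i)] The number $n$ is a cutoff for $N$ if and only if
$N^n \equiv N^{n+1}$.
\item[(ii)] We have $S^n \sqsubseteq I^n$ for all sufficiently large $n$ if and
only if this holds for two consecutive positive values of~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), interleave both sides with further copies of~$N$. For (ii), the set of
$n$ with $S^n \sqsubseteq I^n$ is closed under addition, by monotonicity. If it
contains $k$ and $k+1$, then it contains every $n \ge k^2$.
\end{proof}

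\subsection{Exact abstractions}

\begin{defi}
An \emph{exact abstraction} for $N$ is a finite-state process whose set of
behaviours is the union of those of the processes $N^n$, $n \ge 1$.
\end{defi}

In the traces model, $N$ has an exact abstraction if and only if
$\traces(N)^\otimes$ is regular. If $n$ is a cutoff, then $N^n$ is an exact
abstraction.

\begin{example}
The node $a \to \STOP$ has no cutoff, but it has an exact abstraction, with
traces~$a^*$. The node $N = \id{enter} \to \id{leave} \to N$ has neither,
because $\id{enter}^k\,\id{leave}^j$ is a trace of some $N^n$ if and only if
$j \le k$.
\end{example}

\begin{remark}
A finite-state abstraction with a spurious trace can always be improved, by
deleting that trace and its extensions. Hence a most precise finite-state
abstraction exists if and only if an exact one does.
\end{remark}

A proposed exact abstraction can be checked, by the usual unique fixed point
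argument.

\begin{lem}\label{lem:check}
Given regular languages $L$ and $X$, it is decidable whether $X = L^\otimes$.
\end{lem}

\begin{proof}
Consider the equation
$X = \{\varepsilon\} \cup \bigl((L \setminus \{\varepsilon\}) \inter X\bigr)$.
It is satisfied by $L^\otimes$. It determines the words of $X$ of each length
from the shorter ones, so it has no other solution. For regular $L$ and $X$ it
is an equality between regular languages.
\end{proof}

\subsection{Decompositions}

\begin{defi}
Let $L$ be a non-empty prefix-closed language. A \emph{decomposition} of a word
$w$ is a partition of its positions into non-empty subsequences, each of which
spells a word of~$L$. These subsequences are called \emph{threads}.
\end{defi}

A thread records what one node did. Thus $w \in L^{(n)}$ if and only if $w$ has
a decomposition into at most $n$ threads. Since $L$ is prefix-closed, a
decomposition of~$w$ restricts to a decomposition of each prefix of~$w$. We can
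therefore think of the threads as growing while $w$ is read from left to right.

\section{Encoding counter machines}\label{sec:encoding}

A \emph{two-counter machine} $M$ has counters $c_1,c_2$ and finitely many
labels. Each label carries an instruction of one of the forms
\[
c := c+1;\ \mathsf{goto}\ \ell', \qquad
\mathsf{if}\ c = 0\ \mathsf{goto}\ \ell'\ \mathsf{else}\ (c := c-1;\
\mathsf{goto}\ \ell''), \qquad \mathsf{halt}.
\]
The machine starts at label $\ell_0$ with both counters zero. Its \emph{running
time} $h \in \mathbb N \cup \{\infty\}$ is the number of instructions other
than $\mathsf{halt}$ that it executes. Deciding whether $h$ is finite is
$\Sigma^0_1$-complete~\cite{Min67}. We fix $M$ and~$h$ for this section and the
next.

\subsection{A program with resets}

We first replace zero tests by resets. The construction is a version of the one
used by Dufourd, Finkel and Schnoebelen~\cite{DFS98}, and by Mayr~\cite{May03},
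to prove that boundedness is undecidable for reset nets and lossy counter
machines.

The program has counters $c_1$, $c_2$, $f$ (fuel) and $s$ (spent fuel). It is a
finite directed graph, each edge of which carries one operation $\inc c$,
$\dec c$ or $\reset c$; we say that the edge \emph{acts on}~$c$. We write
$c \move c'$ for $\dec c;\ \inc c'$. Each line of Table~\ref{tab:program}
stands for a chain of edges through fresh intermediate vertices. The edges in
the last two lines are called $g$ and~$d$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
From & To & Operations & \\
\hline
$\id{start}$ & $\id{top}$ & $\reset c_1;\ \reset c_2;\ \reset f;\ \reset s$ &\\
$\id{top}$ & $\ell_0$ & $\inc f$ &\\
$\ell$ & $\ell'$ & $f \move c$ & if $\ell$ increments $c$\\
$\ell$ & $\ell'$ & $\reset c;\ f \move s$ & if $\ell$ tests $c$\\
$\ell$ & $\ell''$ & $c \move s;\ f \move s$ & if $\ell$ tests $c$\\
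$\ell$ & $\id{back}$ & $\reset f$ & for every label $\ell$\\
$\id{back}$ & $\id{back}$ & $c \move f$ & for $c \in \{c_1,c_2,s\}$\\
$\id{back}$ & $\id{top}$ & $\reset c_1;\ \reset c_2;\ \reset s$ &\\
$\id{top}$ & $\id{drain}$ & $\reset s$ & (edge $g$)\\
$\id{drain}$ & $\id{drain}$ & $\dec f$ & (edge $d$)\\
\hline
\end{tabular}
\medskip
\caption{The program built from $M$.}\label{tab:program}
\end{table}

All paths begin at $\id{start}$. A path is \emph{feasible} if, when it is
executed from zero counters, it never decrements a counter whose value is zero.
It is \emph{complete} if it ends at $\id{drain}$. A complete path ends with
$g\,d^{\,n}$ for some~$n$, which we call its \emph{yield}.

\begin{lem}\label{lem:program}
There is a feasible complete path of yield $n$ if and only if $n \le h$. Along
a feasible path, no counter exceeds $h+1$.
\end{lem}

\begin{proof}[Proof sketch]
A circuit from $\id{top}$ to $\id{top}$ can raise the fuel from $n$ to $n+1$
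only by simulating $n+1$ instructions of~$M$ correctly. The details are in
Appendix~\ref{app:program}.
\end{proof}

\subsection{The node}

Let $E$ be the set of edges of the program. We use the events
\[
\Sigma = \Gamma \cup \{b,e\}, \qquad\text{where}\quad \Gamma = E \cup \{p,q\}.
\]
We call $p$ and $q$ \emph{payloads}. For an edge $a$, let $\pay(a) = p$ if $a$
is a decrement, and $\pay(a) = q$ if it is an increment or a reset. Let $[a]$
be the two-letter word $\pay(a)\,a$.

The \emph{block} of a complete path $a_1 \ldots a_m$ lists the path backwards:
\[
b\,[a_m]\,[a_{m-1}] \cdots [a_1]\,e .
\]
Let $\mathcal B$ be the set of blocks of all complete paths, feasible or not.
It is a regular language.

A node will normally perform one block, and then offer $p$ and $q$ alternately.
It may instead perform a \emph{key}, after which it behaves like $\RUN$. To
define the keys, let $F = \{[a] \mid a \in E\}$, and for each counter $c$ let
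\begin{align*}
F_c &= \{[a] \mid a \text{ does not act on } c\} \cup
       \{a \mid a \text{ increments or decrements } c\},\\
R_c &= \{a \mid a \text{ resets } c\}.
\end{align*}
The set of keys is $K = K_1 \cup K_2 \cup K_3 \cup K_4$, where
\begin{align*}
K_1 &= b\,\Gamma^*\,b, & K_3 &= b\,d^*\,[g],\\
K_2 &= b\,\Gamma^*\,\{p,q\}\{p,q\}, &
K_4 &= \textstyle\bigcup_c\, b\,F^*\,F_c^*\,R_c .
\end{align*}

\begin{defi}\label{def:L}
The language of the node is
\[
L \;=\; \Pref\bigl(\mathcal B\,(pq)^*\bigr) \;\cup\; b\,\Gamma^*
        \;\cup\; K\,\Sigma^* .
\]
\end{defi}

This language is regular, and an automaton for it can be computed from~$M$. It
is prefix-closed, because every non-empty proper prefix of a key is
in~$b\,\Gamma^*$.

The keys in $K_1$ and $K_2$ deal with traces in which one block overlaps
another, or is disturbed by extra payloads. The keys in $K_3$ and $K_4$ are
prefixes of blocks with certain payloads left out. To use one of them on an
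undisturbed block, a node needs other nodes to perform the missing payloads.
For $K_3$ this is possible when the yield is small. For $K_4$ it is possible
when the path decrements a counter too often after a reset.

\begin{example}
A block of yield $2$ begins $b\,pd\,pd\,qg$. A node can perform the key
$b\,d\,d\,qg$ here, provided two other nodes each perform one~$p$.

Now suppose that a path contains consecutive edges $a,a',a'',a'''$ with
operations $\reset c$, $\inc c$, $\dec c$, $\dec c$. The path is infeasible,
and its block contains the factor
\[
p\,a'''\;p\,a''\;q\,a'\;q\,a .
\]
Two other nodes can perform the payloads $ppqq$, which leaves a key of~$K_4$ to
the node that began the block. Without the offending edge $a'''$, they would
have to perform $pqq$. Nodes that are waiting to perform~$p$ cannot do this.
\end{example}

\section{Decomposition results}\label{sec:decomp}

In this section we analyse decompositions with respect to the language $L$ of
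Definition~\ref{def:L}. We show the following.
\begin{enumerate}
\item For each $k \le h$, some trace needs $k$ nodes
(Proposition~\ref{prop:lower}).
\item No trace needs more than $h+4$ nodes (Proposition~\ref{prop:upper}).
\item Both facts survive an encoding into two events
(Proposition~\ref{prop:binary}).
\end{enumerate}

A thread is \emph{unlocked} if it has a key as a prefix, and \emph{locked}
otherwise. A locked thread is of one of two kinds. It is a \emph{reader} if it
lies in $b\,\Gamma^*$. Otherwise it is a \emph{helper}: a block followed by a
prefix of $pqpq\ldots$. A helper is \emph{busy} if it ends in~$p$, and
\emph{idle} otherwise. A word is \emph{open} if it has a decomposition with an
unlocked thread.

\begin{remark}\label{rem:basic}
We shall use three immediate facts.
\begin{enumerate}
\item[(i)] Every thread begins with $b$, and a locked thread contains no
other~$b$. So a decomposition of $w$ has at most as many threads as $w$
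has~$b$'s.
\item[(ii)] Keys do not contain $e$. So a helper remains a helper as it grows:
it can take only~$p$ when idle, and only~$q$ when busy.
\item[(iii)] An unlocked thread can take any event. So every extension of an
open word is open, and needs no additional threads.
\end{enumerate}
\end{remark}

For each finite $i$ with $1 \le i \le h$, use Lemma~\ref{lem:program} to choose
a feasible complete path of yield~$i$, and let $u_i$ be its block. Let
$w_k = u_1 \ldots u_k$.

\begin{prop}\label{prop:lower}
Let $k \le h$ be finite. The only decomposition of $w_k$ is the one into
$u_1,\ldots,u_k$. For every~$j$, no prefix of $w_k\,p^j$ is open, and
$w_k\,p^j \in L^\otimes$ if and only if $j \le k$.
\end{prop}

\begin{proof}[Proof sketch]
When $u_i$ begins there are $i-1$ helpers, all idle. That is one too few
for~$K_3$, and feasibility rules out~$K_4$. The details are in
Appendix~\ref{app:lower}.
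\end{proof}

The upper bound must cover every trace of the system. This includes traces in
which blocks overlap, keys are abandoned half-way, or helpers act at arbitrary
moments.

\begin{prop}\label{prop:upper}
Suppose that $h$ is finite. Every word of $L^\otimes$ that ends with its
$(h+4)$th $b$ is open. Consequently $L^\otimes = L^{(h+4)}$.
\end{prop}

\begin{proof}[Proof sketch]
If neither $K_1$ nor $K_2$ can be used, then some undisturbed block begins when
there are $h+2$ helpers. If one of them is busy, then $K_4$ can be used.
Otherwise $K_3$ can be used if the path is feasible, and $K_4$ if it is not.
The details are in Appendix~\ref{app:upper}.
\end{proof}

We now reduce the alphabet to $\{0,1\}$. An arbitrary encoding would not do,
since a code word might be split among several nodes. The \emph{height} of a
binary word is its number of $0$'s minus its number of $1$'s. An
\emph{excursion} is a non-empty word of height zero, all of whose non-empty
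proper prefixes have positive height. Let
$\Sigma = \{\sigma_1,\ldots,\sigma_r\}$, and define a morphism $\kappa$ by
\[
\kappa(\sigma_i) = 0^{i+1}\,1^i\,(01)^{r-i}\,1 .
\]
The \emph{code words} $\kappa(\sigma_i)$ are distinct excursions, all of length
$\lambda = 2r+2$. Let $J$ be the set of binary words of length~$\lambda$ all of
whose non-empty prefixes have positive height. These act as extra keys, for use
when two code words overlap. We define
\[
\hat L \;=\; \Pref\bigl(\kappa(L) \,\cup\, (\kappa(K) \cup J)\,\{0,1\}^*\bigr).
\]

\begin{prop}\label{prop:binary}
\leavevmode
\begin{enumerate}
\item[(i)] For finite $k \le h$, every decomposition of $\kappa(w_k)$ with
respect to $\hat L$ has $k$ threads, and
$\kappa(w_k\,p^j) \in \hat L^\otimes$ if and only if $j \le k$.
\item[(ii)] If $h$ is finite, then $\hat L^\otimes = \hat L^{(h+4)}$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:binary}.

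\section{Undecidability results}\label{sec:main}

\subsection{Results for the traces model}

We can now prove our first main result.

\begin{thm}[Cutoffs measure running time]\label{thm:node}
From a two-counter machine with running time $h$, one can compute a
deterministic node $N$ with two events such that:
\begin{enumerate}
\item[(i)] if $h$ is finite, then $N$ has a cutoff, the least cutoff lies
between $h$ and $h+4$, and every exact abstraction has at least $\log_2(h+1)$
states;
\item[(ii)] if $h$ is infinite, then $N$ has neither a cutoff nor an exact
abstraction.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N$ be a deterministic finite-state process with traces $\hat L$. By
Proposition~\ref{prop:binary}(i), the words $\kappa(w_k)$, for finite
$k \le h$, have pairwise different sets of continuations in $\hat L^\otimes$. A
process with $m$ states has at most $2^m$ different sets of continuations. This
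gives the bound on abstractions in~(i). It also shows that there is no exact
abstraction, and hence no cutoff, when $h$ is infinite.

If $h$ is finite, then $h+4$ is a cutoff by Proposition~\ref{prop:binary}(ii).
No number below $h$ is a cutoff, since $\kappa(w_h)$ needs $h$ threads.
\end{proof}

\begin{thm}[Undecidability without communication]\label{thm:main}
The following problems are $\Sigma^0_1$-complete in the traces model, even for
deterministic nodes with two events.
\begin{enumerate}
\item[(i)] Does a given node $N$ have a cutoff?
\item[(ii)] Does a given node $N$ have an exact abstraction?
\item[(iii)] Given nodes $S$ and $I$, does $S^n \refT I^n$ hold for all
sufficiently large~$n$?
\end{enumerate}
Further, no computable function of $N$ bounds the least cutoff, or the size of
the smallest exact abstraction, whenever these exist.
\end{thm}

\begin{proof}
The three problems are in $\Sigma^0_1$ by Lemmas~\ref{lem:witness}
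and~\ref{lem:check}. Theorem~\ref{thm:node} reduces the halting problem to (i)
and to~(ii).

For (iii), let $S = N$, and let $I$ be a deterministic process with the traces
of $N \inter N$. The trace sets of the processes $N^n$ increase with~$n$. So
$S^n \refT I^n$, which says $N^n \refT N^{2n}$, holds if and only if
$N^n \equiv N^{n+1}$. Hence it holds for all sufficiently large $n$ if and only
if $N$ has a cutoff.

Finally, either kind of computable bound would, by Theorem~\ref{thm:node}(i),
give a computable bound on the running time of every halting machine.
\end{proof}

\begin{cor}\label{cor:shuffle}
Given a regular language $L$, it is $\Sigma^0_1$-complete to decide whether
$L^\otimes$ is regular, and to decide whether $L^\otimes = L^{(n)}$ for
some~$n$. This holds even for prefix-closed languages over two letters.
\end{cor}

\begin{proof}
Hardness is a restatement of Theorem~\ref{thm:main}. Both problems are in
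$\Sigma^0_1$ by Lemma~\ref{lem:check}.
\end{proof}

The number of letters is optimal. Over one letter, shuffle coincides with
concatenation, so $L^\otimes = L^*$ is regular and the finite power problem is
decidable.

\subsection{Consequences for type reduction}

We now return to systems whose events carry identities. Let $N_i$ be $N$ with
each event $a$ renamed to $a.i$. For $T = \{0,\ldots,n-1\}$, let
$\id{Nodes}(T) = N_0 \inter \cdots \inter N_{n-1}$. The \emph{$B$-collapsing
function} $\phi$ of~\cite{ML12} renames $a.i$ to $a.\min(i,B)$.

\begin{cor}
Fix any $B \ge 0$. Given a node $N$, it is undecidable whether the traces of
$\phi(\id{Nodes}(T))$ are the same for all sufficiently large~$T$. It is also
undecidable whether their union over all $T$ is the trace set of a finite-state
process.
\end{cor}

\begin{proof}
For $n > B$ we have
\[
\phi(\id{Nodes}(T)) \;\equiv\;
N_0 \inter \cdots \inter N_{B-1} \inter (N_B)^{n-B}.
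\]
The traces that mention only the identity $B$ are those of $(N_B)^{n-B}$. All
the other traces arise from these by shuffling with a fixed regular language.
So the two properties hold if and only if $N$ has a cutoff or an exact
abstraction, respectively.
\end{proof}

\begin{remark}
While identities remain visible, there is no difficulty:
$S_0 \inter \cdots \inter S_{n-1} \refT I_0 \inter \cdots \inter I_{n-1}$ holds
if and only if $S \refT I$. The undecidability comes from merging them.
\end{remark}

\subsection{Refinement for all sizes}

Theorem~\ref{thm:main}(iii) concerns all sufficiently large~$n$. The question
whether $S^n \refT I^n$ for \emph{all} $n \ge 1$ is decidable, since by
monotonicity it is settled at $n=1$. Our second main result shows that this
changes as soon as each system has one additional process, even one that
communicates with nothing. The nodes can be fixed:
\begin{align*}
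I &= z \to z' \to I, &
S &= p \to \id{Busy} \;\extc\; z \to \STOP,\\
&&\id{Busy} &= q \to S \;\extc\; z' \to \STOP .
\end{align*}

\begin{thm}[Undecidability of uniform refinement]\label{thm:uniform}
From a two-counter machine $M$ one can compute deterministic finite-state
processes $C$ and $D$ such that, for every $n \ge 1$,
\begin{equation}\label{eq:uniform}
C \inter S^n \;\refT\; D \inter I^n
\end{equation}
fails if and only if $M$ halts without either counter exceeding~$n$. Hence it
is $\Pi^0_1$-complete to decide, given $C$ and~$D$, whether \eqref{eq:uniform}
holds for all $n \ge 1$.
\end{thm}

\begin{proof}
We use the control graph of $M$ itself. Its edges are increments, decrements
(the non-zero branches) and zero tests (the zero branches). Let $y_a = p$ if
the edge $a$ is an increment, and $y_a = q$ otherwise. Let $Z = \{z,z'\}$, and
let $\Delta$ consist of the edges together with $p$, $q$, $z$, $z'$ and
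$\id{halt}$.

The traces of $D$ are the prefixes of the words
$y_{a_1}a_1 \ldots y_{a_m}a_m\,\id{halt}$, where $a_1 \ldots a_m$ is a path
from $\ell_0$ to a halting label. For a counter $c$, let $G_c$ be the union of
the sets $Z^*a$, for the increments and decrements $a$ of~$c$, and the sets
$Z^*y_aZ^*a$, for all other edges~$a$. Let $K'$ be the union, over both
counters $c$, of the following sets:
\begin{enumerate}
\item[(a)] $G_c^*\;Z^*\,a$, for each zero test $a$ of $c$;
\item[(b)] $G_c^*\;(\{\varepsilon\} \cup z'Z^*)\;q\,Z^*\,a$, for each decrement
$a$ of $c$;
\item[(c)] $G_c^*\;(\{\varepsilon\} \cup Z^*z)\;p\,Z^*\,a$, for each increment
$a$ of $c$.
\end{enumerate}
The traces of $C$ are $(\Delta \setminus \{\id{halt}\})^* \cup K'\Delta^*$.

Suppose first that $M$ does not halt within the bound~$n$, and let $w$ be a
trace of $D \inter I^n$. If $w$ does not contain $\id{halt}$, then $C$ can
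perform it alone. Otherwise $w$ contains a path to a halting label. Execute
this path from zero counters. There must be a first edge~$a$, acting on a
counter~$c$, that is a zero test at a positive value, a decrement at
value~$0$, or an increment at value~$n$. Up to the edge before~$a$, let the
copies of $S$ perform $y_{a'}$ for each increment or decrement $a'$ of~$c$, and
let $C$ perform everything else. Then $C$ has performed a word of~$G_c^*$. The
number of nodes in state $\id{Busy}$ is the value of~$c$, and the rest are in
state~$S$. Let $x \in Z^*$ be the part of $w$ between this point and~$y_a$.
\begin{itemize}
\item If $a$ is a zero test, then a busy node performs $y_a = q$.
\item If $a$ is a decrement, then all $n$ nodes are in state~$S$. They perform
the initial run of $z$'s of~$x$. This run has length at most~$n$, since each
copy of $I$ alternates between $z$ and~$z'$.
\item If $a$ is an increment, then all $n$ nodes are busy. They perform the
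final run of $z'$ events of~$x$, which again has length at most~$n$.
\end{itemize}
In each case $C$ performs the remaining events up to~$a$. This completes a word
of~$K'$, so $C$ can perform the rest of~$w$. Hence \eqref{eq:uniform} holds.

Now suppose that $M$ halts within the bound $n$, along the path
$a_1 \ldots a_m$. Then
\[
z^n z'^{\,n}\, y_{a_1} a_1 \;\cdots\; z^n z'^{\,n}\, y_{a_m} a_m\; \id{halt}
\]
is a trace of $D \inter I^n$. Suppose that $C \inter S^n$ performs it. Then $C$
performs all the edges and $\id{halt}$, so its trace begins with a word
of~$K'$. Let that word end at $a_i$, which acts on~$c$, and let $v$ be the
value of $c$ just before~$a_i$. Up to $a_{i-1}$, the events $p$ and $q$
performed by the nodes are exactly those belonging to increments and decrements
of~$c$. So exactly $v$ nodes have performed one more $p$ than~$q$. Those nodes
are busy or stopped, and no other node is busy.
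\begin{itemize}
\item In case (a), $v = 0$. A node must perform $y_{a_i} = q$, but none is
busy.
\item In case (b), $v \ge 1$. The nodes must perform all of the next
factor~$z^n$, but at most $n-1$ of them are in state~$S$.
\item In case (c), $v \le n-1$. The nodes must perform all of the next
factor~$z'^{\,n}$, but at most $n-1$ of them are busy.
\end{itemize}
Each case is impossible, so \eqref{eq:uniform} fails.

Thus \eqref{eq:uniform} holds for all $n \ge 1$ if and only if $M$ does not
halt. The problem is in $\Pi^0_1$ because each instance is decidable.
\end{proof}

\subsection{Results for the failures models}

\begin{thm}\label{thm:failures}
In the stable failures model and in the failures/divergences model, problems
(i) and (iii) of Theorem~\ref{thm:main} are $\Sigma^0_1$-complete, problem (ii)
is undecidable, and the problem of Theorem~\ref{thm:uniform}, for suitable
fixed nodes, is $\Pi^0_1$-complete. This holds even for divergence-free
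processes.
\end{thm}

\begin{proof}
For a deterministic finite-state process $P$, let $P^\circ$ be obtained by
replacing each state $Q$ by $Q \sqcap \STOP$. It has the same traces as~$P$.
Any interleaving of processes of this form is divergence-free, and can refuse
every set of events after each of its traces. So the three refinement relations
coincide on such interleavings.

Apply this transformation to every component in the reductions above. The
answers to the cutoff and refinement questions are unchanged. If $h$ is finite,
then $N^\circ$ has a cutoff, and hence an exact abstraction. If $h$ is
infinite, then it has no exact abstraction, since the traces of one would be
the non-regular language $\hat L^\otimes$. The upper bounds follow from
Lemma~\ref{lem:witness} and the decidability of finite-state refinement.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have studied replicated systems whose components are finite-state and do not
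communicate. It is undecidable whether such a system has a cutoff, whether it
has an exact finite-state abstraction, and whether it refines another system of
the same kind for all sufficiently large sizes. The same therefore holds for
every class of parameterised systems that contains these, whatever means of
communication it offers.

The results show that the two limitations of the type reduction approach noted
in the Introduction cannot simply be removed. No algorithm can solve
\eqref{eq:goal} for all replicated specifications. Likewise, no abstraction
method that always terminates can return an exact finite-state abstraction
whenever there is one: by Lemma~\ref{lem:check} its output could be checked,
and this would decide problem~(ii) of Theorem~\ref{thm:main}.

\subsection{Automation}

Some things can still be automated. A tool can search for a cutoff by comparing
$N^n$ with $N^{n+1}$ for increasing~$n$. It can check a proposed exact
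abstraction by a single comparison of finite automata. These searches succeed
whenever the object sought exists, but there is no computable point at which
they can safely be abandoned.

Further, for a \emph{given} finite-state specification, it is decidable whether
$\id{Spec} \refT N^n$ for all~$n$. This is a coverability question for a Petri
net, as in German and Sistla~\cite{GS92}. What is undecidable is whether one
finite object serves for all specifications at once.

\subsection{Related work}

Our starting point was the type reduction theory of Mazur and Lowe~\cite{ML12}.
Their theorems concern sequential specifications and sound abstractions, so our
results do not conflict with them. Lowe~\cite{Low22} later applied view
abstraction to systems with component identities.

The idea of proving large instances equivalent to a small one goes back to
Browne, Clarke and Grumberg~\cite{BCG89}. Cutoffs for properties of a fixed
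number of nodes are known for token rings~\cite{EN95} and for guarded
protocols~\cite{EK00}. Aminof et al.~\cite{AKRSV18} show that they need not
exist for rendezvous systems. Horn and Sangnier~\cite{HS20} decide the
existence of a different kind of cutoff, concerning one reachability property.
The classical undecidability results of Apt and Kozen~\cite{AK86} and
Suzuki~\cite{Suz88} rest on systems that simulate a machine by their own
execution. Our systems cannot do that, since each node runs independently of
the rest.

Regularity of the shuffle closure has been studied for commutative regular
languages by Imreh, Ito and Katsura~\cite{IIK96} (see also~\cite{Ito04}) and by
Hoffmann~\cite{Hof21}. Ochsenschl\"ager and Rieke~\cite{OR15} study iterated
shuffles in connection with parameterised systems. Undecidability was known for
richer formalisms and other questions: universality of flow
expressions~\cite{Iwa83}, trace equivalence of communication-free Petri
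nets~\cite{Hir94}, and regularity of the traces of labelled Petri
nets~\cite{JEM99}. Almagor et al.~\cite{ABHT20} show that it is undecidable
whether some initial counter value makes a one-counter net universal, a
question with the same quantifier structure as ours.

Two ingredients of our proofs are borrowed. One is the reset program
of~\cite{DFS98,May03}. The other is the technique of
Jan\v{c}ar~\cite{Jan95} and Hirshfeld~\cite{Hir94}, in which a trace proposes a
run of a counter machine and a process gains extra behaviour if the run is
wrong. Theorem~\ref{thm:uniform} is a fairly direct application of that
technique. It relies on a distinguished control process, which a shuffle
closure does not have: every thread may occur any number of times, or not at
all. The main new step in Theorem~\ref{thm:node} is to do without one. Each
node proposes a whole run, and the nodes that have finished serve as the memory
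with which later runs are checked.

\subsection{Future work}

Our nodes guess in advance where a path goes wrong. The proofs therefore do not
apply to simulation or bisimulation, and we leave open the cutoff problem for
those relations. Theorem~\ref{thm:failures} uses nondeterministic nodes, and we
do not know whether this is necessary. It would also be useful to find natural
conditions on the \emph{nodes}, such as limits on how ambiguously a trace can
be decomposed, under which exact abstractions can be computed.

\appendix

\section{Proofs for Section~\ref{sec:encoding}}\label{app:program}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
Whenever a feasible path is at $\id{top}$, we have $c_1 = c_2 = s = 0$. Call
the part of a path between consecutive visits to $\id{top}$ a \emph{round}.

Consider a round, possibly unfinished, of a feasible path, beginning with
$f = n$. Its first edge raises the sum of the counters to $n+1$. Every later
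increment directly follows a decrement, so the sum never exceeds $n+1$. A
finished round ends with $f = n+1$ if every reset in it acts on a counter of
value zero, and with $f \le n$ otherwise.

Suppose that it ends with $f = n+1$. Then each zero branch was taken at value
zero. By feasibility, each non-zero branch was taken at a positive value. So
the round followed the computation of~$M$. Each simulated instruction used one
unit of~$f$, and $f$ was zero when the round moved to $\id{back}$. Hence $M$
executes at least $n+1$ instructions, that is, $n+1 \le h$.

Conversely, suppose $n+1 \le h$. Simulate $n+1$ instructions, go to
$\id{back}$, move the contents of $c_1$, $c_2$ and $s$ to~$f$, and return to
$\id{top}$. This round takes $f$ from $n$ to $n+1$.

By induction, the values that $f$ can have at $\id{top}$ are exactly the
natural numbers $n \le h$. Both claims follow.
\end{proof}

\section{Proofs for Section~\ref{sec:decomp}}

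\subsection{The lower bound}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We show by induction on $i \le k$ that no prefix of $w_i$ is open, and that the
only decomposition of $w_i$ is the one into $u_1,\ldots,u_i$. The case $i = 0$
is trivial.

Let $i \ge 1$, and let $u_i = b\,[a_m]\cdots[a_1]\,e$. Consider a decomposition
of $w_{i-1}u$, where $u$ is a non-empty prefix of~$u_i$. After $w_{i-1}$ there
are exactly $i-1$ threads, and all are idle helpers. By
Remark~\ref{rem:basic}, they can take only payloads. So the first letter of $u$
starts a new thread~$\theta$, and no further thread starts within~$u$. Thus
$\theta$ consists of $u$ with some payloads removed, and the removed payloads
go to the $i-1$ helpers.

Suppose that $\theta$ is unlocked. By shortening $u$, we may assume that
$\theta$ is a key and that it takes the last letter of~$u$. We consider the
four kinds of key.

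\emph{Keys in $K_1$ and $K_2$.} The word $u$ contains only one~$b$. Any two of
its payloads are separated by an edge, which belongs to~$\theta$. So $\theta$
is in neither $K_1$ nor~$K_2$.

\emph{Keys in $K_3$.} Here $u = b\,(pd)^i\,qg$ and $\theta = b\,d^{\,i}\,qg$.
So the helpers take the word~$p^i$. Each of them can take at most one $p$
without an intervening~$q$, and there are only $i-1$ of them.

\emph{Keys in $K_4$.} Here $\theta = b\,\alpha\,\beta\,a_j$, where
$\alpha \in F^*$, $\beta \in F_c^*$ and $a_j$ resets~$c$. Let the edges in
$\beta$ be $a_l,\ldots,a_{j+1}$, with $l = j$ if $\beta$ is empty. In $u$, each
edge is immediately preceded by its own payload, and there are no other
payloads. So the helpers take exactly the payloads of those edges among
$a_l,\ldots,a_j$ that act on~$c$. None of $a_{j+1},\ldots,a_l$ resets~$c$, and
the path is feasible. These edges therefore include at least as many increments
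of~$c$ as decrements. Since $\pay(a_j) = q$, the helpers take more $q$'s than
$p$'s. This is impossible, because they were all idle.

Hence $\theta$ is locked, and $w_{i-1}u$ is not open. If $u = u_i$, then
$\theta$ is a locked thread ending in~$e$, so it is a block. It has the same
edges as $u_i$, so it equals~$u_i$. This completes the induction.

After $w_k$ there are $k$ threads, all idle helpers. Each can take one~$p$, and
no thread can start with~$p$. The claims about $w_k\,p^j$ follow.
\end{proof}

\subsection{The upper bound}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The second claim follows from the first by Remark~\ref{rem:basic}. For the
first, let $w \in L^\otimes$ end with its $(h+4)$th~$b$, and suppose that $w$
is not open. Then no prefix of $w$ is open. Fix a decomposition of~$w$. All its
threads are locked, so each $b$ starts a new thread.

Whenever a $b$ occurs, all the earlier threads are helpers. Otherwise we could
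give this $b$ to a reader, completing a key in $K_1$ and making a prefix of $w$
open.

Let $\theta$ be the thread started by the $(h+3)$th~$b$. It is a helper by the
time of the next~$b$. So it begins with the block $b\,[a_m]\cdots[a_1]\,e$ of
some complete path $\pi = a_1 \ldots a_m$. Let $w'$ be the prefix of $w$ before
$\theta$ starts. Let $v$ be the factor of $w$ from the first letter of $\theta$
to its letter $a_1$, inclusive. After $w'$ there are $h+2$ helpers. Every
letter of $v$ that is not in $\theta$ is a payload taken by one of them.

Suppose that $v$ contains two adjacent payloads. Just before them, $\theta$ is
a reader. We can keep the decomposition up to that point and give both payloads
to~$\theta$. This completes a key in~$K_2$, a contradiction. So $v$ has no
adjacent payloads. Since $\theta$ itself has a payload before each edge, it
follows that
\[
v = b\,[a_m] \cdots [a_1].
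\]
We now keep the decomposition of $w'$, and divide a prefix of $v$ between the
helpers and one new thread, so that the new thread is a key. This gives the
required contradiction.

\emph{Case 1: some helper is busy after $w'$.} The edge $a_1$ resets~$c_1$, so
its payload is~$q$. Give this payload to the busy helper, and the rest of $v$
to the new thread. That thread is in $b\,F^*R_{c_1} \subseteq K_4$.

\emph{Case 2: all helpers are idle, and $\pi$ is feasible.} By
Lemma~\ref{lem:program}, the yield $n$ of $\pi$ is at most~$h$. The word $v$
begins with $b\,(pd)^n\,qg$. Give these $p$'s to $n$ different helpers. The new
thread is $b\,d^{\,n}\,qg \in K_3$.

\emph{Case 3: all helpers are idle, and $\pi$ is infeasible.} Let $a_l$ be the
first edge of $\pi$ that decrements a counter of value zero, and let $c$ be
that counter. Let $a_j$ be the last reset of $c$ before~$a_l$; it exists
because $\pi$ begins by resetting every counter. For $j \le i < l$, let $n_i$
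be the value of $c$ after~$a_i$. The path $a_1 \ldots a_{l-1}$ is feasible, so
by Lemma~\ref{lem:program}
\[
n_j = n_{l-1} = 0 \qquad\text{and}\qquad 0 \le n_i \le h+1 .
\]
Give the helpers the payloads of those edges among $a_l,\ldots,a_j$ that act
on~$c$. We claim that once $a_l,\ldots,a_{i+1}$ have been dealt with, exactly
$n_i + 1$ helpers are busy. For $i = l-1$ this holds because $\pay(a_l) = p$.
Now let $j < i < l$. If $a_i$ decrements~$c$, then $n_{i-1} = n_i + 1$ and its
payload is~$p$. If it increments~$c$, then $n_{i-1} = n_i - 1$ and its payload
is~$q$. Otherwise neither number changes. The required number of busy helpers
stays between $1$ and $h+2$, so a suitable helper is always available. This
proves the claim.

In particular, one helper is busy when $a_j$ is reached, and it takes
$\pay(a_j) = q$. Give all the other letters of $v$ up to $a_j$ to the new
thread. That thread is in $b\,F^*F_c^*R_c \subseteq K_4$.
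\end{proof}

\subsection{Two events}\label{app:binary}

A thread with respect to $\hat L$ is \emph{unlocked} if it has a prefix in
$\kappa(K) \cup J$. Such a thread can take any further letters. For $u \in L$,
the thread $\kappa(u)$ is unlocked if and only if $u$ is, since no code word is
in~$J$. Call a decomposition of a binary word \emph{tame} if its restriction to
each proper prefix has no unlocked thread.

In a tame decomposition, every thread is a prefix of a word in
$\kappa(L) \cup J$. It therefore has non-negative height, and if its height is
zero then it is in~$\kappa(L)$.

\begin{lem}\label{lem:align}
Let $x$ be a concatenation of excursions, each of length at most~$\lambda$.
Suppose that a decomposition of $xy$ is tame on~$x$.
\begin{enumerate}
\item[(i)] We have $x = \kappa(w)$ for some $w$, and the decomposition of $x$
is the image under $\kappa$ of a decomposition of~$w$.
\item[(ii)] If $w$ is not open, then the decomposition is tame on $xy'$ for
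every prefix $y'$ of $y$ of length at most~$\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
At the end of each excursion of $x$, the heights of the threads are
non-negative and sum to zero. So every thread is then in $\kappa(L)$, and its
length is a multiple of~$\lambda$. During one excursion, the threads grow by
between $1$ and $\lambda$ letters in total. Hence exactly one thread grows, and
it grows by one code word. This proves~(i).

If $w$ is not open, then no thread is unlocked after~$x$. A thread can become
unlocked only on reaching a length that is a multiple of~$\lambda$. So none
does within the next $\lambda - 1$ letters. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
(i) Consider a decomposition of $\kappa(w_k\,p^j)$. By
Proposition~\ref{prop:lower}, no prefix of $w_k\,p^j$ is open. Applying
Lemma~\ref{lem:align}(ii) to one code word after another shows that the whole
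decomposition is tame. By Lemma~\ref{lem:align}(i), it is the image of a
decomposition of $w_k\,p^j$. Conversely, every such image is a decomposition of
$\kappa(w_k\,p^j)$. The claims now follow from Proposition~\ref{prop:lower}.

(ii) Take a word of $\hat L^\otimes$ and a decomposition of it. Write the word
as $xy$, where $x$ is the longest prefix that is a concatenation of excursions
of length at most $\lambda$ and on which the decomposition is tame. By
Lemma~\ref{lem:align}(i), $x = \kappa(w)$ for some $w \in L^\otimes$.

Suppose that $w$ is open. By Proposition~\ref{prop:upper}, it has an open
prefix $w'$ containing at most $h+4$ occurrences of~$b$. So $\kappa(w')$ has a
decomposition into at most $h+4$ threads, one of which is unlocked. That thread
can take the rest of~$xy$.

Suppose that $w$ is not open. By Proposition~\ref{prop:upper}, it contains at
most $h+3$ occurrences of~$b$, so $x \in \hat L^{(h+3)}$. By
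Lemma~\ref{lem:align}(ii), the decomposition is tame on $xy'$ for every prefix
$y'$ of $y$ of length at most~$\lambda$. Every such $y'$ therefore has
non-negative height. If a non-empty one had height zero, then the shortest
would be an excursion, contradicting the choice of~$x$. So all the non-empty
ones have positive height, and $y \in \Pref(J\,\{0,1\}^*) \subseteq \hat L$.
Hence $xy \in \hat L^{(h+4)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHT20} S.~Almagor, U.~Boker, P.~Hofman and P.~Totzke.
Parametrized universality problems for one-counter nets.
In \emph{Proc.\ CONCUR}, 2020.

\bibitem{AKRSV18} B.~Aminof, T.~Kotek, S.~Rubin, F.~Spegni and H.~Veith.
Parameterized model checking of rendezvous systems.
\emph{Distributed Computing} 31, 2018.

\bibitem{AK86} K.~R.~Apt and D.~C.~Kozen.
Limits for automatic verification of finite-state concurrent systems.
\emph{Information Processing Letters} 22, 1986.

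\bibitem{BCG89} M.~C.~Browne, E.~M.~Clarke and O.~Grumberg.
Reasoning about networks with many identical finite state processes.
\emph{Information and Computation} 81, 1989.

\bibitem{DFS98} C.~Dufourd, A.~Finkel and Ph.~Schnoebelen.
Reset nets between decidability and undecidability.
In \emph{Proc.\ ICALP}, 1998.

\bibitem{EK00} E.~A.~Emerson and V.~Kahlon.
Reducing model checking of the many to the few.
In \emph{Proc.\ CADE}, 2000.

\bibitem{EN95} E.~A.~Emerson and K.~S.~Namjoshi.
Reasoning about rings. In \emph{Proc.\ POPL}, 1995.

\bibitem{GS92} S.~M.~German and A.~P.~Sistla.
Reasoning about systems with many processes.
\emph{Journal of the ACM} 39, 1992.

\bibitem{Has79} K.~Hashiguchi.
A decision procedure for the order of regular events.
\emph{Theoretical Computer Science} 8, 1979.

\bibitem{Hir94} Y.~Hirshfeld.
Petri nets and the equivalence problem. In \emph{Proc.\ CSL '93}, 1994.

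\bibitem{Hof21} S.~Hoffmann.
Regularity conditions for iterated shuffle on commutative regular languages.
In \emph{Proc.\ CIAA}, 2021.

\bibitem{HS20} F.~Horn and A.~Sangnier.
Deciding the existence of cut-off in parameterized rendez-vous networks.
In \emph{Proc.\ CONCUR}, 2020.

\bibitem{IIK96} B.~Imreh, M.~Ito and M.~Katsura.
On shuffle closure of commutative regular languages.
In \emph{Combinatorics, Complexity, and Logic (Proc.\ DMTCS '96)}, Springer.

\bibitem{Ito04} M.~Ito.
\emph{Algebraic Theory of Automata and Languages}. World Scientific, 2004.

\bibitem{Iwa83} K.~Iwama.
The universe problem for unrestricted flow languages.
\emph{Acta Informatica} 19, 1983.

\bibitem{Jan95} P.~Jan\v{c}ar.
Undecidability of bisimilarity for Petri nets and some related problems.
\emph{Theoretical Computer Science} 148, 1995.

\bibitem{JEM99} P.~Jan\v{c}ar, J.~Esparza and F.~Moller.
Petri nets and regular processes.
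\emph{Journal of Computer and System Sciences} 59, 1999.

\bibitem{Low22} G.~Lowe.
Parameterized verification of systems with component identities, using view
abstraction. \emph{International Journal on Software Tools for Technology
Transfer} 24, 2022.

\bibitem{May03} R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science} 297, 2003.

\bibitem{ML12} T.~Mazur and G.~Lowe.
A type reduction theory for systems with replicated components.
\emph{Logical Methods in Computer Science} 8(1:4), 2012.

\bibitem{Min67} M.~L.~Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice Hall, 1967.

\bibitem{OR15} P.~Ochsenschl\"ager and R.~Rieke.
Pairs of languages closed under shuffle projection. arXiv:1503.08602, 2015.

\bibitem{Ros97} A.~W.~Roscoe.
\emph{The Theory and Practice of Concurrency}. Prentice Hall, 1997.

\bibitem{Sim78} I.~Simon.
Limited subsets of a free monoid. In \emph{Proc.\ FOCS}, 1978.

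\bibitem{Suz88} I.~Suzuki.
Proving properties of a ring of finite-state machines.
\emph{Information Processing Letters} 28, 1988.

\end{thebibliography}

\end{document}
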